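\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Linearized $k$-Hessian equation]{Harnack inequality for the linearized $k$-Hessian equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the linearized $k$-Hessian operator at a convex function whose $k$-Hessian lies between two positive constants. For every $1\le k\le n$ we prove a Harnack inequality on truncated sections, with a constant depending only on $n$ and the ratio of these two bounds. The cases $k=1$ and $k=n$ are the theorems of Krylov--Safonov and Caffarelli--Guti\'errez. The same method removes the growth condition from the Bernstein theorem for the parabolic $k$-Hessian equation.
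\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Harnack inequality for the linearized $k$-Hessian equation, with a constant controlled only by upper and lower bounds for $\sigma_k$. Such an inequality is known for $k=1$ and $k=n$. We prove it for every $k$ when the potential is convex.

Let $\Omega\subset\R^n$ be open and convex, let $1\le k\le n$, and let $u\in C^2(\Omega)$ be a convex function with
\begin{align}\label{density}
1\le\sigma_k(D^2u)\le\Lambda .
\end{align}
Write $\sigma_k^{ij}=\partial\sigma_k/\partial u_{ij}$. We consider the operators
\begin{align}\label{L}
Lv=a^{ij}v_{ij},\qquad \Lambda^{-1}(\sigma_k^{ij})\le(a^{ij})\le\Lambda(\sigma_k^{ij}).
\end{align}
No regularity of $a^{ij}$ is assumed.

The inequality holds on sets adapted to $u$. For $x\in\Omega$ and $t>0$, put
\begin{align*}
\delta u(x,z)&=u(x+z)+u(x-z)-2u(x),\\
S(x,t)&=\{z:\ x\pm z\in\Omega,\ \delta u(x,z)<t\}.
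\end{align*}
Let $r(x,t)$ be the supremum of the radii of the $(n-k+1)$-dimensional discs centered at $0$ and contained in $S(x,t)$. The \emph{truncated section} is
\begin{align*}
T(x,t)=x+E(x,t),\qquad E(x,t)=S(x,t)\cap B_{r(x,t)}.
\end{align*}
For $k=1$ it is a ball. For $k=n$ nothing is cut off, and it is a symmetrized Monge--Amp\`ere section.

\begin{theo}\label{Harnack}
There are constants $N$ and $C$, depending only on $n$ and $\Lambda$, with the following property. Assume \eqref{density}, \eqref{L} and $\overline B_{Nr(x,t)}(x)\subset\Omega$. If $v\in C^2(T(x,Nt))$ is nonnegative and $Lv=f$, then
\begin{align*}
\sup_{T(x,t)}v\le C\Big(\inf_{T(x,t)}v+t\sup_{T(x,Nt)}|f|\Big).
\end{align*}
\end{theo}

For the parabolic $k$-Hessian equation, we obtain a Bernstein theorem with no condition on the growth in space.

\begin{theo}\label{Parabolic}
Let $1\le k\le n$. Let $u(x,s)$ be smooth on $\R^n\times(-\infty,0]$ and convex in $x$, and suppose that
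\begin{align*}
-u_s\,\sigma_k(D^2u)=1,\qquad 0<m_1\le -u_s\le m_2<\infty .
\end{align*}
Then $u(x,s)=-m_0s+P(x)$, where $m_0$ is a constant and $P$ is a quadratic polynomial.
\end{theo}

Together these give a Liouville theorem for $L$, and one for the Euler--Lagrange equation of $\int\sigma_k(D^2u)^\theta$.

\begin{theo}\label{Liouville}
Let $u\in C^2(\R^n)$ be convex and satisfy \eqref{density}.
\begin{enumerate}
\item Every nonnegative $C^2$ solution of $Lv=0$ in $\R^n$ is constant.
\item If $u\in C^4(\R^n)$ and $\sigma_k^{ij}\big(\sigma_k(D^2u)^{\theta-1}\big)_{ij}=0$ for some $\theta\ne1$, then $u$ is a quadratic polynomial.
\end{enumerate}
\end{theo}

\begin{rema}
Theorem \ref{Harnack} fails on untruncated sections if $k<n$, and on Euclidean balls if $k>1$; see Section 7. Convexity of $u$ is essential to our proof, and we do not know what holds for semiconvex or $k$-convex potentials. In particular, we do not settle the conjecture of Chang and Yuan \cite{CY} on semiconvex entire solutions for $3\le k\le n-1$.
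\end{rema}

For $k=1$, Theorem \ref{Harnack} is the inequality of Krylov and Safonov \cite{KS}. For $k=n$ it is, after an affine normalization, the inequality of Caffarelli and Guti\'errez \cite{CG}, who also allow more general Monge--Amp\`ere measures. Their theorem is a basic tool for the affine maximal surface equation \cite{TW} and for Abreu's equation \cite{D}. It was revisited and extended by Savin \cite{S}, Maldonado \cite{Ma} and Le \cite{Le}, among others. For $2\le k\le n-1$, the operator $L$ is neither uniformly elliptic nor affine invariant, and to our knowledge no inequality of this kind was available. The Pogorelov estimate of Chou and Wang \cite{CW}, for instance, involves derivatives of $\sigma_k(D^2u)$ and depends on the shape of the domain.

\medskip

Convex entire solutions of $\sigma_k(D^2u)=1$ are quadratic. This is the J\"orgens--Calabi--Pogorelov theorem for $k=n$, and it is due to Chang and Yuan \cite{CY} for $k=2$. For the other $k$ it was proved by Bao, Chen, Guan and Ji \cite{BCGJ} under a growth condition, and recently by Zhou and Zhu \cite{ZZ} without one. Cao and Jiang \cite{CJ} treated $\sigma_n/\sigma_k$. In the parabolic setting, Theorem \ref{Parabolic} is due to Guti\'errez and Huang \cite{GH98} for $k=n$. Nakamori and Takimoto \cite{NT} proved it for general $k$ under a quadratic growth condition, which we remove. The special case $u=U(x)-s$ is the elliptic theorem just mentioned, and we make no claim to it.

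\medskip

Our argument shares one device with the proof of the mean value inequality in Lu's interior estimate for $\sigma_n/\sigma_{n-1}$ and $\sigma_n/\sigma_{n-2}$ \cite[Section 5]{Lu}, which builds on an idea of Shankar and Yuan \cite{SY}. There one adds $\frac K2|x|^2$ to the potential. The gradient map of the new potential then makes the linearized operator uniformly elliptic, up to a scalar factor.

For general $k$ no fixed $K$ does this. However, $L$ is comparable to the linearized Monge--Amp\`ere operator of $u+\frac K2|x|^2$ wherever $K$ is comparable to the $k$-th eigenvalue of $D^2u$. We therefore let $K=t/r(x,t)^2$ vary with the scale, and we use an affine normalization of $E(x,t)$ in place of the gradient map.

Two difficulties remain. The first is that the $k$-th eigenvalue is not comparable to $K$ at every point. We construct a barrier whose contact points are forced to have this property, so that $L$ is uniformly elliptic exactly where we need it to be. The second is that sections are uncontrolled in $n-k$ directions, so the theory of Monge--Amp\`ere sections \cite{Ca,GH00} does not apply. We replace it by a volume comparison for second differences. The sliding argument is modeled on \cite{S,Le}, and the test function in Lemma \ref{volume} is of the type used by Mooney \cite{Mo}. The passage from the measure estimate to the Harnack inequality follows the scheme of Krylov and Safonov.

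\medskip

Section 2 contains the algebra, and Section 3 the geometry of truncated sections. In Section 4 we construct the barrier and prove a measure estimate. Section 5 gives the weak Harnack and mean value inequalities. The three theorems are proved in Section 6, and the examples are in Section 7.

\section{Preliminaries}

Here we fix notation and prove two algebraic lemmas.

A constant is \emph{universal} if it depends only on $n$ and $\Lambda$. The letters $c$ and $C$ denote positive universal constants. For numbers, symmetric matrices or symmetric convex sets, $X\approx Y$ means that $X$ lies between $cY$ and $CY$.

For an open convex set $S=-S$, let $\rho_j(S)$ be the supremum of the radii of the centered $(n-j+1)$-dimensional discs in $S$. Then $\rho_1\le\dots\le\rho_n$. These numbers are monotone and homogeneous in $S$, and $\rho_j(S\cap B_R)=\min\{\rho_j(S),R\}$. For an ellipsoid they are the semiaxes. Note that $r(x,t)=\rho_k(S(x,t))=\rho_k(E(x,t))$.

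By John's lemma, a bounded convex set $G$ with nonempty interior satisfies $p+J\subset G\subset p+nJ$ for some point $p$ and some centered ellipsoid $J$. If $G=-G$, one can take $p=0$ and replace $n$ by $\sqrt n$, so that $|G|\approx\rho_1\cdots\rho_n$. For bounded symmetric convex sets it follows that
\begin{align}\label{inclusion}
E'\subset CE\ \text{ and }\ |E'|\ge c|E|\quad\Longrightarrow\quad E'\approx E .
\end{align}
Indeed, map the John ellipsoid of $E$ to the unit ball. The numbers $\rho_j(E')$ are then bounded above and their product is bounded below, so $\rho_1(E')\ge c$.

In the next two lemmas, $X\ge0$ is a matrix with eigenvalues $\lambda_1\ge\dots\ge\lambda_n$ and $1\le\sigma_k(X)\le\Lambda$. The matrix $a=(a^{ij})$ satisfies \eqref{L} at $X$.

\begin{lemm}\label{algebra}
We have $\lambda_1\cdots\lambda_k\approx1$ and $a\approx(X+\lambda_kI)^{-1}$.
\end{lemm}

\begin{proof}
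An elementary symmetric function of nonnegative numbers is comparable to its largest monomial. Hence $\lambda_1\cdots\lambda_k\approx\sigma_k\approx1$. Likewise, when $X$ is diagonal, $(\sigma_k^{ij})$ is diagonal and
\begin{align*}
\sigma_k^{ii}\approx\frac{\lambda_1\cdots\lambda_k}{\max\{\lambda_i,\lambda_k\}}\approx\frac1{\lambda_i+\lambda_k}.
\end{align*}
\end{proof}

\begin{lemm}\label{elliptic}
Let $K>0$. In any orthonormal basis, let $A'=\diag(\mu_1,\dots,\mu_k,0,\dots,0)$, where
\begin{align*}
\mu_1\ge\dots\ge\mu_k,\qquad K\le\mu_k\le nK,\qquad \mu_1\cdots\mu_k\ge c .
\end{align*}
Put $A=A'+KI$.
\begin{enumerate}
\item There is a universal $\kappa\ge1$ such that $\kappa\tr(aA')-K\tr a\ge\tr(aA)$.
\item If $\tr(aA)\le Q$, then $a\ge c_QA^{-1}$, where $c_Q>0$ depends only on $n$, $\Lambda$ and $Q$.
\end{enumerate}
\end{lemm}

\begin{proof}
By Lemma \ref{algebra}, $\tr a\le C/\lambda_k$ and $a\ge c\lambda_k^{-1}\Pi_1$, where $\Pi_1$ is an orthogonal projection of rank $n-k+1$. Also $A'\ge K\Pi_2$, where $\Pi_2$ is an orthogonal projection of rank $k$. The two ranges share a unit vector, so $\tr(\Pi_1\Pi_2)\ge1$. Thus $\tr(aA')\ge c_0K\tr a$ for a universal $c_0$, and (1) holds with $\kappa=1+2/c_0$.

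For (2), we allow constants to depend on $Q$. Since $a\le QA^{-1}$, Lemma \ref{algebra} gives $A\le C(X+\lambda_kI)$. Hence $\mu_j\le C\lambda_j$ for $j\le k$, and
\begin{align*}
\lambda_k\le\frac{C}{\lambda_1\cdots\lambda_{k-1}}\le\frac{C}{\mu_1\cdots\mu_{k-1}}\le C\mu_k\le CK .
\end{align*}
Therefore $\det a\ge c\lambda_k^{k-n}\ge cK^{k-n}$, while $\det A\ge cK^{n-k}$. So the positive matrix $A^{1/2}aA^{1/2}$ has trace at most $Q$ and determinant at least $c$. Its eigenvalues are then bounded below.
\end{proof}

\section{Geometry of sections}

The goal of this section is to compare truncated sections with different centers and heights.

The function $\delta u(x,\cdot)$ is even and convex, and it vanishes at $0$. So for $0<\tau\le t$,
\begin{align}\label{trivial}
\tfrac\tau t S(x,t)\subset S(x,\tau)\subset S(x,t),\qquad \tfrac\tau t E(x,t)\subset E(x,\tau)\subset E(x,t).
\end{align}
When $x$ and $t$ are fixed, we write $r=r(x,t)$, $E=E(x,t)$, $\rho_j=\rho_j(S(x,t))$ and
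\begin{align*}
\hat u(z)=u(x+z)-u(x)-Du(x)\cdot z .
\end{align*}
Then $0\le\hat u(z)\le\delta u(x,z)$. Throughout, $m=4n^{3/2}$.

\begin{lemm}\label{normal}
Let $\overline B_R(x)\subset\Omega$. Then
\begin{align}\label{upper}
\prod_{j\le k}\min\{\rho_j,R\}\le Ct^{k/2}.
\end{align}
Suppose also that $R\ge r$. Then there are orthonormal coordinates, numbers $b_1\le\dots\le b_k$ with $b_j\le\rho_j\le\sqrt n\,b_j$, and a vector $p$, such that the functions
\begin{gather*}
|z|_b^2=\sum_{j\le k}\frac{z_j^2}{b_j^2},\qquad \|z\|^2=|z|_b^2+\frac{|z|^2}{r^2},\\
w(z)=1+\frac{u(x+z)-u(x)-p\cdot z}{t}
\end{gather*}
satisfy
\begin{gather}
w(z)\ge|z|_b/m\quad\text{on }\overline B_R,\label{w}\\
\{\|z\|<n^{-1/2}\}\subset E\subset\{\|z\|<(n+1)^{1/2}\}.\label{norm}
\end{gather}
\end{lemm}

\begin{proof}
Let $J\subset S(x,t)\cap B_R\subset\sqrt nJ$ be the John ellipsoid. Let $b_1\le\dots\le b_n$ be its semiaxes, taken along the coordinate axes, and let $|z|_J$ be its gauge. Then $b_j\le\min\{\rho_j,R\}\le\sqrt n\,b_j$.

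The function $\hat u-2t|z|_J^2$ vanishes at $0$ and is negative on $\partial J$. At an interior maximum point we have $D^2u\le4t\diag(b_j^{-2})$. Thus $1\le\sigma_k(D^2u)\le Ct^k(b_1\cdots b_k)^{-2}$, which is \eqref{upper}.

Now let $R\ge r$. If $z\in E$, then $|z|_b\le|z|_J<\sqrt n$ and $|z|<r$. Conversely, $b_j\ge r/\sqrt n$ for $j\ge k$, so $|z|_J^2\le n\|z\|^2$. These two facts give \eqref{norm}.

Let $G=\{z\in B_R:\hat u(z)<t\}$, and let $g$ be its gauge. By convexity, $\hat u\ge t(g-1)$ on $\overline B_R$. The function $g$ is the support function of the polar body $G^\circ$. Choose $p_0+J'\subset G^\circ\subset p_0+nJ'$, and let $g'$ be the support function of $J'$. Then
\begin{align*}
g(z)\ge p_0\cdot z+g'(z),\qquad g(z)+g(-z)\le2ng'(z).
\end{align*}
Moreover $G\cap(-G)\subset S(x,2t)\cap B_R\subset2\sqrt nJ$, so that
\begin{align*}
\max\{g(z),g(-z)\}\ge\frac{|z|_J}{2\sqrt n}\ge\frac{|z|_b}{2\sqrt n}.
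\end{align*}
Hence $g(z)\ge p_0\cdot z+|z|_b/m$. This proves \eqref{w} with $p=Du(x)+tp_0$.
\end{proof}

By \eqref{upper}, $r(x,t)$ is finite when $\Omega=\R^n$. It will be important that the constants in \eqref{w} and \eqref{norm} do not depend on $R$. To the data of Lemma \ref{normal} we attach
\begin{align}\label{A}
K=\frac t{r^2},\qquad A'=\diag\Big(\frac t{b_1^2},\dots,\frac t{b_k^2},0,\dots,0\Big),\qquad A=A'+KI .
\end{align}
By \eqref{upper}, Lemma \ref{elliptic} applies to these matrices. Also $z\cdot Az=t\|z\|^2$, and so $|E|\approx\det(A/t)^{-1/2}$.

\begin{lemm}\label{volume}
If $\overline B_{8mr}(x)\subset\Omega$, then $\rho_1\cdots\rho_k\approx t^{k/2}$ and $|E|\approx t^{k/2}r^{n-k}$.
\end{lemm}

\begin{proof}
Since $|E|\approx\rho_1\cdots\rho_k\,r^{n-k}$, only the lower bound for the product remains to be shown. Apply Lemma \ref{normal} with $R=8mr$, and put
\begin{align*}
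\varphi=\frac{|z|_b^2}{9m^2}-\frac{3|z|^2}{R^2},\qquad U=\{|z|_b<3m,\ |z|<R\}.
\end{align*}
By \eqref{w}, $w-\varphi\ge2$ on $\partial U$, whereas $(w-\varphi)(0)=1$. At an interior minimum point, $D^2u\ge tD^2\varphi$. For $j\le k$ we have $b_j\le r$, so $3/R^2\le1/(18m^2b_j^2)$. The leading $k\times k$ block of $D^2u$ is therefore at least $\frac t{9m^2}\diag(b_j^{-2})$.

Now $\sigma_k$ is the sum of the principal $k\times k$ minors, all of which are nonnegative. Hence $\Lambda\ge ct^k(b_1\cdots b_k)^{-2}$.
\end{proof}

Call the pair $(x,t)$ \emph{interior} if $\overline B_{(24m+1)r}(x)\subset\Omega$. In that case $(x,\tau)$ is interior for all $\tau\le t$.

\begin{lemm}\label{compare}
Let $(x,t)$ be interior. Then
\begin{align}\label{center}
E(y,t)\approx E(x,t)\qquad\text{for all }y\in T(x,t).
\end{align}
Moreover, there is a universal $\alpha\in(0,1)$ such that
\begin{align}\label{height}
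E(x,\tau)\subset C(\tau/t)^\alpha E(x,t)\qquad\text{for }0<\tau\le t .
\end{align}
\end{lemm}

\begin{proof}
Let $y=x+z$ with $z\in E$, and let $\xi\in S(y,t)$. The point $x\pm\xi/2$ is the midpoint of $y\pm\xi$ and $x-z$. By convexity,
\begin{align*}
\delta u(x,\xi/2)\le\tfrac12\delta u(y,\xi)+\delta u(x,z)<\tfrac32t .
\end{align*}
Thus $S(y,t)\subset3S(x,t)$ by \eqref{trivial}. It follows that $\rho_j(S(y,t))\le3\rho_j$ for all $j$, and that $E(y,t)\subset3E$.

In particular Lemma \ref{volume} applies at $y$ as well as at $x$. The two products of the first $k$ numbers $\rho_j$ are then comparable, which forces $r(y,t)\ge cr$. So $|E(y,t)|\ge c|E|$, and \eqref{center} follows from \eqref{inclusion}.

By \eqref{center}, there is a universal $c_1\in(0,1)$ such that $\delta u(x\pm z,c_1z)<t$ for all $z\in E$. Since $\hat u\ge0$, this gives $\hat u(\pm(1+c_1)z)<t+2\hat u(\pm z)$. Adding the two inequalities, we find $\delta u(x,(1+c_1)z)<4t$. Hence $(1+c_1)E\subset S(x,4t)$. Then $r(x,4t)\ge(1+c_1)r$, and therefore
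\begin{align*}
(1+c_1)E(x,t)\subset E(x,4t).
\end{align*}
Applying this at the heights $4^{-i}t$ gives \eqref{height} with $\alpha=\log_4(1+c_1)$.
\end{proof}

\begin{lemm}\label{nearby}
For each $\gamma\ge1$ there are $N_\gamma$ and $C_\gamma$, depending only on $n$, $\Lambda$ and $\gamma$, with the following property. If $\overline B_{N_\gamma r}(x)\subset\Omega$, then $\gamma E\subset E(x,C_\gamma t)$. Moreover, for $y\in x+\gamma E$ and $0<\tau\le\gamma t$,
\begin{align*}
C_\gamma^{-1}(\tau/t)E\subset E(y,\tau)\subset C_\gamma(\tau/t)^\alpha E .
\end{align*}
\end{lemm}

\begin{proof}
Choose $H\ge\gamma$ with $CH^{-\alpha}\le1/\gamma$, where $C$ is the constant in \eqref{height}. Since $r(x,Ht)\le Hr$, the pair $(x,Ht)$ is interior if $N_\gamma$ is large. Then $\gamma E\subset E(x,Ht)\subset HE$, and $E(y,Ht)\approx E(x,Ht)$ by \eqref{center}. After increasing $N_\gamma$, the pair $(y,Ht)$ is interior too. Now apply \eqref{trivial} and \eqref{height} at $y$.
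\end{proof}

\section{Measure estimate}

We now construct the barrier and use it to show that a supersolution which is small at one point is small on a set of definite measure.

Keep the notation of Lemma \ref{normal} and \eqref{A}, and let $\kappa$ be the constant of Lemma \ref{elliptic}. For $P\ge1$, set
\begin{align*}
\eta=\frac1{16m^2\kappa P},\qquad R_P=4mP\sqrt{3\kappa}\,r,\qquad U_P=\{|z|_b<4mP,\ |z|<R_P\}.
\end{align*}
Assume that $R\ge R_P$, and define on $\overline B_R$
\begin{align*}
\psi=w+\eta\Big(\frac{|z|^2}{r^2}-\kappa|z|_b^2\Big),\qquad h=w+\frac{|z|}{r}.
\end{align*}
By \eqref{w} and \eqref{norm}, both $\overline U_P$ and $\{h\le P\}$ are contained in $CPE$.

\begin{lemm}\label{barrier}
\begin{enumerate}
\item We have $\psi\ge0$ on $\overline U_P$ and $\psi\ge3P$ on $\partial U_P$. If $h(z)\le P$, then $z\in U_P$ and $\psi(z)\le2P$.
\item We have $tL\psi\le k\Lambda^2-2\eta\tr(aA)$.
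\item If $z\in U_P$ and $z\cdot D\psi(z)\le1$, then $h(z)\le C_0\sqrt P$, where $C_0=4+4m\sqrt\kappa$.
\end{enumerate}
\end{lemm}

\begin{proof}
On $\overline U_P$, \eqref{w} gives $\eta\kappa|z|_b^2\le\eta\kappa\cdot4mP\cdot mw=w/4$. Also $z\cdot Dw\ge w-1$ by convexity. Hence
\begin{align*}
\psi\ge\frac34w+\eta\frac{|z|^2}{r^2},\qquad z\cdot D\psi\ge\frac w2+2\eta\frac{|z|^2}{r^2}-1 .
\end{align*}
The first inequality shows that $\psi\ge0$, and that $\psi\ge3P$ if $|z|_b=4mP$ or $|z|=R_P$. If $h(z)\le P$, then $|z|_b\le mP$ and $|z|\le Pr$, and $\psi(z)\le P+\eta P^2\le2P$. This proves (1).

If $z\cdot D\psi\le1$, the second inequality gives $w\le4$ and $|z|/r\le\eta^{-1/2}$. This proves (3).

Finally, $Lu\le\Lambda k\sigma_k\le k\Lambda^2$ and
\begin{align*}
tL\psi=Lu+2\eta\big(K\tr a-\kappa\tr(aA')\big).
\end{align*}
So (2) follows from Lemma \ref{elliptic}(1).
\end{proof}

\begin{lemm}\label{measure}
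There are universal $M,N_1>2$ with the following property. Let $\overline B_{N_1r(x,t)}(x)\subset\Omega$, and let $Z\in C^2(T(x,N_1t))$ satisfy $Z\ge0$ and $LZ\le0$. If $Z\le1$ at some point of $T(x,2t)$, then
\begin{align*}
|\{Z\le M\}\cap T(x,t)|\ge M^{-1}|T(x,t)| .
\end{align*}
\end{lemm}

\begin{proof}
Take $x=0$, and put $P_0=4C_0^2$. We work at a smaller height $\tau=\theta t$. In this proof, $r$, $w$, $h$, $\psi$, $A$ and $\|\cdot\|$ refer to the pair $(0,\tau)$.

Whatever the radius $R$, we have $\{h\le P_0\}\subset CP_0E(0,\tau)$. By \eqref{height}, we can therefore fix a universal $\theta\in(0,1)$ such that
\begin{align}\label{core}
\{h\le P_0\}\subset E(0,t).
\end{align}
Next fix $P_1=2^iP_0\ge2+4/\theta$, with $i\ge0$ a universal integer, and take $R=R_{P_1}$. If $N_1$ is large, then $\overline B_R\subset\Omega$, and $\overline U_{P_1}\subset E(0,N_1t)$ by Lemma \ref{nearby}.

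If $z\in E(0,2t)$, then $|z|<2r/\theta$ and $w(z)+w(-z)<2+2/\theta$. Since $w\ge0$, it follows that
\begin{align}\label{start}
E(0,2t)\subset\{h\le P_1\}.
\end{align}

\emph{Claim.} There is a universal $M_1$ such that the following holds for $P_0\le P\le P_1$. If $Z(z_1)\le1$ for some $z_1$ with $h(z_1)\le P$, then
\begin{align*}
|\{Z\le M_1\}\cap\{h\le P/2\}|\ge c|E(0,\tau)| .
\end{align*}

To prove this, let $\beta\ge1$ be a constant to be chosen, and put
\begin{align*}
\Phi=Z-Ge^{-\beta\psi},\qquad G=\frac4{e^{-2\beta P}-e^{-3\beta P}} .
\end{align*}
Let $q$ belong to the polar set $U_P^\circ$, so that $|q\cdot z|\le1$ on $U_P$. By Lemma \ref{barrier}(1), the function $\Phi-q\cdot z$ is at least $-Ge^{-3\beta P}-1$ on $\partial U_P$, and at most $-Ge^{-3\beta P}-2$ at $z_1$. So it attains its minimum over $\overline U_P$ at an interior point $z$. At that point $Z\le G$, $D\Phi=q$ and $D^2\Phi\ge0$. Consequently,
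\begin{align}\label{contact}
0\le\tau L\Phi\le G\beta e^{-\beta\psi}\Big(k\Lambda^2-2\eta\tr(aA)-\beta\tau a^{ij}\psi_i\psi_j\Big).
\end{align}

First, \eqref{contact} gives $\tr(aA)\le k\Lambda^2/(2\eta)\le C$. By Lemma \ref{elliptic}(2), $a\ge cA^{-1}$ at $z$, with $c$ independent of $\beta$.

Second, \eqref{contact} now gives $\tau D\psi\cdot A^{-1}D\psi\le C/\beta$. Hence
\begin{align*}
z\cdot D\psi\le\|z\|\big(\tau D\psi\cdot A^{-1}D\psi\big)^{1/2}\le C\beta^{-1/2}.
\end{align*}
Fix a universal $\beta$ for which the right side is at most $1$. By Lemma \ref{barrier}(3), $h(z)\le C_0\sqrt P\le P/2$.

Third, \eqref{contact} gives $\tr(aD^2\Phi)\le C/\tau$. Therefore $0\le D^2\Phi\le CA/\tau$ at $z$.

Let $\mathcal C$ be the compact set of all these minimum points as $q$ ranges over $U_P^\circ$. By the area formula,
\begin{align*}
c\det(A/\tau)^{1/2}\le|U_P^\circ|\le\int_{\mathcal C}\det D^2\Phi\le C\det(A/\tau)\,|\mathcal C| .
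\end{align*}
Thus $|\mathcal C|\ge c|E(0,\tau)|$, and the claim follows.

By \eqref{start}, we may apply the claim to $Z$ with $P=P_1$. We then apply it to $Z/M_1$ with $P=P_1/2$, and continue until $P=P_0$. This shows that $Z\le M_1^{i+1}$ on a subset of $\{h\le P_0\}$ of measure at least $c|E(0,\tau)|\ge c\theta^n|E(0,t)|$. In view of \eqref{core}, this is the assertion.
\end{proof}

\section{Mean value inequality}

From the measure estimate we derive the two halves of the Harnack inequality.

Throughout this section $E=E(x,t)$ and $\overline B_{Nr(x,t)}(x)\subset\Omega$, where $N$ is a large universal constant. We use only pairs $(y,\tau)$ with $y\in x+3E$ and $\tau\le Ct$. By Lemma \ref{nearby}, if $N$ is large, all these pairs are interior, satisfy the hypothesis on $\Omega$ in Lemma \ref{measure}, and have $T(y,N_1\tau)\subset T(x,Nt)$.

\begin{lemm}\label{weak}
There is a universal $p_0>0$ such that, if $Z\in C^2(T(x,Nt))$, $Z\ge0$ and $LZ\le0$, then
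\begin{align*}\Big(\frac1{|E|}\int_{x+2E}Z^{p_0}\Big)^{1/p_0}\le C\inf_{T(x,t)}Z .
\end{align*}
\end{lemm}

\begin{proof}
By homogeneity we may assume that $Z\le1$ at some point of $T(x,t)$. Put $G_j=\{Z>M^j\}$. It suffices to show that $|G_j\cap(x+2E)|\le C(1-c)^j|E|$.

By Lemma \ref{nearby} and \eqref{height}, there is a universal $H$ such that $T(x,t)\subset T(y,Ht)$ for all $y\in x+3E$. Let $t_i=2^{-i}Ht$. Then $E(y,t_i)\subset C_12^{-\alpha i}E$ for a universal $C_1$. By Lemma \ref{measure} and induction on $j$,
\begin{align}\label{chain}
T(y,t_j)\not\subset G_j\qquad\text{for all }j\ge0 .
\end{align}
Set
\begin{align*}
\gamma_j=2+C_1\sum_{i\ge j}2^{-\alpha i},\qquad\omega_j=|G_j\cap(x+\gamma_jE)|,
\end{align*}
and consider $j\ge j_0$, where $j_0$ is universal and $\gamma_{j_0}\le3$.

For $y\in G_{j+1}\cap(x+\gamma_{j+1}E)$, let $i$ be the least index with $T(y,t_i)\subset G_j$, and write $T_y=T(y,t_i)$. Such an index exists because $G_j$ is open, and $i>j$ by \eqref{chain}. Hence $T_y\subset G_j\cap(x+\gamma_jE)$. By minimality, $T(y,2t_i)$ contains a point where $Z\le M^j$. Lemma \ref{measure} then gives
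\begin{align*}
|T_y\setminus G_{j+1}|\ge M^{-1}|T_y| .
\end{align*}

Suppose that $T(y,\tau)$ and $T(y',\tau')$ have a common point $y''$, where $\tau'\le\tau$. By \eqref{center}, $E(y',\tau)\approx E(y'',\tau)\approx E(y,\tau)$, and so $y'\in y+CE(y,\tau)$. We can therefore use Vitali's selection, taking the heights in decreasing order. It gives a disjoint subfamily of the sets $T_y$ whose dilates by a factor $C$ about their centers cover $G_{j+1}\cap(x+\gamma_{j+1}E)$. Summing over this subfamily,
\begin{align*}
\omega_{j+1}\le C\sum|T_y\setminus G_{j+1}|\le C(\omega_j-\omega_{j+1}).
\end{align*}
Thus $\omega_{j+1}\le(1-c)\omega_j$ for $j\ge j_0$, as required.
\end{proof}

\begin{lemm}\label{mean}
If $v\in C^2(T(x,Nt))$ and $Lv\ge0$, then for every $p>0$,
\begin{align*}
\sup_{T(x,t)}v\le C_p\Big(\frac1{|E|}\int_{x+2E}v_+^p\Big)^{1/p},
\end{align*}
where $C_p$ depends only on $n$, $\Lambda$ and $p$.
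\end{lemm}

\begin{proof}
Let $d(y)=2-|y-x|_E$, where $|\cdot|_E$ is the gauge of $E$, and let $\beta=n/(\alpha p)$. Let $y$ be a maximum point of $d^\beta v$ on the closure of $x+2E$. We may assume that the maximum is positive. Write $d_0=d(y)$.

Choose $\varepsilon\in(0,\frac12)$ with $(1-\varepsilon)^{-\beta}\le1+\frac1{2M}$. On $y+\varepsilon d_0E$ we have $d\ge(1-\varepsilon)d_0$, and hence $v\le(1+\frac1{2M})v(y)$. On that set, the function
\begin{align*}
Z=2M+1-\frac{2M\,v}{v(y)}
\end{align*}
is therefore a nonnegative supersolution, and $Z(y)=1$.

Put $\tau=c(\varepsilon d_0)^{1/\alpha}t$ with $c$ small. By Lemma \ref{nearby},
\begin{align*}
T(y,N_1\tau)\subset y+\varepsilon d_0E,\qquad |T(y,\tau)|\ge c(\varepsilon d_0)^{n/\alpha}|E| .
\end{align*}
Where $Z\le M$ we have $v\ge v(y)/2$. So Lemma \ref{measure} gives
\begin{align*}
\int_{x+2E}v_+^p\ge c\,2^{-p}\varepsilon^{n/\alpha}\big(d_0^\beta v(y)\big)^p|E| .
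\end{align*}
Since $d\ge1$ on $T(x,t)$, the lemma follows.
\end{proof}

\section{Proof of Theorems \ref{Harnack}, \ref{Parabolic} and \ref{Liouville}}

The elliptic theorem is now immediate. The parabolic theorem needs one more use of the barrier.

\begin{proof}[Proof of Theorem \ref{Harnack}]
Let $F=\Lambda\sup|f|$, and regard $\hat u$ as a function on $T(x,Nt)$. There $0\le\hat u\le Nt$ and $L\hat u\ge k/\Lambda$. Hence $v+F\hat u$ is a subsolution, and $v+F(Nt-\hat u)$ is a nonnegative supersolution. Both lie between $v$ and $v+FNt$. Apply Lemma \ref{mean} with $p=p_0$ to the first function, and Lemma \ref{weak} to the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Parabolic}]
Replace $u$ by $a_1u(x,a_2s)$, where $a_1^{k+1}a_2=1$ and $a_1a_2m_2=1$. We may then assume that $0<-u_s\le1$ and $1\le\sigma_k\le m_2/m_1$. Put
\begin{align*}
a^{ij}=\sigma_k^{-2}\sigma_k^{ij},\qquad \Lambda=(m_2/m_1)^2,\qquad\mathcal P=a^{ij}\partial_{ij}-\partial_s .
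\end{align*}
Every time slice satisfies \eqref{density} and \eqref{L} with $\Omega=\R^n$. The equation reads $u_s=-1/\sigma_k(D^2u)$, and $-1/\sigma_k$ is concave on the G\aa rding cone $\Gamma_k$. Differentiating twice gives $\mathcal Pu_{ee}\ge0$ for every vector $e$.

Write $E^s(x,t)$ for the sets associated with $u(\cdot,s)$. Between the times $s$ and $s'$, the quantity $\delta u$ changes by at most $2|s-s'|$. So \eqref{trivial} gives
\begin{align}\label{time}
E^{s'}(x,t)\subset2E^s(x,t)\qquad\text{if }|s-s'|\le t/4 .
\end{align}

\emph{Step 1: a measure estimate.} Fix $(y,s_1)$ and $\tau>0$. Let $\psi$, $U=U_1$ and $A$ be those of Lemma \ref{barrier} for the function $u(\cdot,s_1)$, the pair $(y,\tau)$ and $P=1$. Take $y=0$. Let $Z$ be smooth on $\overline U\times[s_1-\tau,s_1]$, with $Z\ge0$, $\mathcal PZ\le0$ and $Z(0,s_1)\le1$. We claim that
\begin{align}\label{pmeasure}
|\{Z\le11\}|\ge c\,\tau\,|E^{s_1}(0,\tau)| .
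\end{align}
Define
\begin{align*}
\Psi(z,s)=\psi(z)+\frac{u(z,s)-u(z,s_1)+3(s_1-s)}\tau,\qquad\Phi=Z+4\Psi .
\end{align*}
Since $u$ decreases in time, $\Psi\ge0$ on the cylinder and $\Psi\ge3$ on its parabolic boundary. Also $\Psi(0,s_1)=1$. Lemma \ref{elliptic} is a pointwise statement, so the proof of Lemma \ref{barrier}(2) applies at each time and gives
\begin{align*}
\tau\mathcal P\Psi\le k\Lambda^2+4-2\eta\tr(aA).
\end{align*}

Let $q\in U^\circ$ and $\zeta\in[6,10]$. The function $\Phi-q\cdot z-\zeta$ is positive on the parabolic boundary and negative at $(0,s_1)$. At the first time it vanishes, it does so at an interior point. There
\begin{align*}
Z\le11,\qquad(D\Phi,\ \Phi-z\cdot D\Phi)=(q,\zeta),\qquad D^2\Phi\ge0,\qquad\Phi_s\le0 .
\end{align*}
Consequently,
\begin{align*}
0\le\tr(aD^2\Phi)+|\Phi_s|=\mathcal P\Phi\le\frac4\tau\big(k\Lambda^2+4-2\eta\tr(aA)\big).
\end{align*}
By Lemma \ref{elliptic}(2), $a\ge cA^{-1}$ at this point. Hence $D^2\Phi\le CA/\tau$ and $|\Phi_s|\le C/\tau$. As in \cite{Tso}, the map $(z,s)\mapsto(D\Phi,\Phi-z\cdot D\Phi)$ has Jacobian $|\Phi_s|\det D^2\Phi$. The area formula now gives \eqref{pmeasure}.

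\emph{Step 2: a mean value inequality.} Fix $(x,s_0)$ and $t>0$. Put $E=E^{s_0}(x,t)$ and $v=u_{ee}\ge0$, and let
\begin{gather*}
Q=(x+2E)\times(s_0-t/4,s_0],\\
d(y,s)=\min\Big\{2-|y-x|_E,\ 1-\frac{4(s_0-s)}t\Big\}.
\end{gather*}
We claim that
\begin{align}\label{pmean}
v(x,s_0)\le\frac C{|Q|}\int_Qv .
\end{align}
Let $\beta=(n+1)/\alpha$, and let $(y,s_1)$ maximize $d^\beta v$ on $\overline Q$. We may assume that the maximum is positive. Write $d_0=d(y,s_1)$. Choose a universal $\varepsilon\in(0,\frac12)$ with $(1-\varepsilon)^{-\beta}\le1+\frac1{22}$, and put $\tau=c(\varepsilon d_0)^{1/\alpha}t$ with $c$ small.

By \eqref{time} and Lemma \ref{nearby}, the cylinder of Step 1 at $(y,s_1)$ lies in the set where $d\ge(1-\varepsilon)d_0$, and $|E^{s_1}(y,\tau)|\ge c(\tau/t)^n|E|$. Apply \eqref{pmeasure} to $Z=23-22v/v(y,s_1)$. We find that $v\ge v(y,s_1)/2$ on a subset of $Q$ of measure at least $cd_0^\beta|Q|$. Since $d(x,s_0)=1$, this proves \eqref{pmean}.

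\emph{Step 3: the Hessian bound.} Let $A$ be the matrix \eqref{A} for $u(\cdot,s_0)$ and the pair $(x,t)$. By \eqref{norm}, there is a cutoff function $\chi\ge0$, equal to $1$ on $x+2E$ and supported in $x+CE$, with $|\chi_{ee}|\le C\,e\cdot Ae/t$.

For $s_0-t/4\le s\le s_0$, let $\ell_s$ be the tangent affine function of $u(\cdot,s)$ at $x$. By \eqref{time} and Lemma \ref{nearby}, $0\le u(\cdot,s)-\ell_s\le Ct$ on the support of $\chi$. Therefore
\begin{align*}
\int_{x+2E}u_{ee}\le\int\chi u_{ee}=\int\chi_{ee}(u-\ell_s)\le C(e\cdot Ae)|E| .
\end{align*}
Together with \eqref{pmean}, this gives $D^2u(x,s_0)\le CA$.

The eigenvalues of $D^2u(x,s_0)$ thus satisfy $\lambda_j\le Ct/\rho_j(E)^2$ for $j\le k$. By Lemmas \ref{algebra} and \ref{volume}, the products of both sides over $j\le k$ are comparable to $1$. So each of these inequalities can be reversed up to a constant. In particular,
\begin{align}\label{eigen}
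\lambda_1(x,s_0)\approx\frac t{\rho_1(E^{s_0}(x,t))^2}\qquad\text{for every }t>0 .
\end{align}

By \eqref{height}, the sets $E^0(0,t)$ exhaust $\R^n$ as $t\to\infty$. Given $(x,s_0)$, we therefore have $E^{s_0}(x,t)\approx E^0(0,t)$ for all large $t$, by \eqref{time} and \eqref{center}. Now \eqref{eigen} shows that $\lambda_1(x,s_0)\le C\lambda_1(0,0)$.

\emph{Step 4: conclusion.} The values of $D^2u$ lie in a compact subset of $\Gamma_k$. Replace $-1/\sigma_k$ by the infimum of its tangent planes over this subset. Then $u$ solves $u_s=\mathcal F(D^2u)$ with $\mathcal F$ concave and uniformly elliptic.

For such an equation, the Evans--Krylov estimate \cite{Kr,W} bounds a parabolic $C^\nu$ seminorm of $D^2u$ on $B_R\times(-R^2,0]$ by $C'R^{-2-\nu}\sup|u-\ell_0|$. Here $\ell_0$ is the tangent affine function of $u(\cdot,0)$ at $0$, the supremum is over $B_{2R}\times(-4R^2,0]$, and $\nu>0$ and $C'$ do not depend on $R$. The supremum is $O(R^2)$. Letting $R\to\infty$, we see that $D^2u$ is constant, and then so is $u_s$.
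\end{proof}

\begin{proof}[Proof of Theorem \ref{Liouville}]
For (1), apply Theorem \ref{Harnack} to $v-\inf v$ on $T(0,t)$. These sets exhaust $\R^n$ by \eqref{height}, so letting $t\to\infty$ gives $v\equiv\inf v$.

For (2), part (1) shows that $\sigma_k(D^2u)$ is a constant $\sigma$. By elliptic regularity, $u$ is smooth. Theorem \ref{Parabolic}, applied to $u(x)-s/\sigma$, shows that $u$ is quadratic.
\end{proof}

\section{Examples}

We end with two quadratic potentials which show that both features of $T(x,t)$ are needed. In each case $\sigma_k(D^2u)=1$ and $L=\sigma_k^{ij}\partial_{ij}$.

\medskip

Let $k<n$ and $u=\frac12(x_1^2+\dots+x_k^2)$. Then
\begin{align*}
L=\sum_{j\le k}\partial_{jj}+k\sum_{j>k}\partial_{jj},\qquad S(0,t)=\{z_1^2+\dots+z_k^2<t\}.
\end{align*}
The function $v=e^{x_n/\sqrt k}\cos x_1$ is a positive solution in $S(0,1)$. On every $S(0,t)$ with $t\le1$, its supremum is infinite and its infimum is zero. So the sections must be truncated.

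\medskip

Let $k\ge2$ and $u=\frac12(\varepsilon x_1^2+\varepsilon^{-1}x_2^2+x_3^2+\dots+x_k^2)$. Then $\sigma_k^{11}=\varepsilon^{-1}$ and $\sigma_k^{22}=\varepsilon$, so $v=e^{x_2/\varepsilon}\cos x_1$ is a positive solution in $B_1$. On any fixed smaller ball, the ratio $\sup v/\inf v$ tends to infinity as $\varepsilon\to0$. So the truncated sections cannot be replaced by Euclidean balls.

\end{document}
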